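\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\uvec}{\mathbf{u}}
\newcommand{\dvec}{\mathbf{d}}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\wvec}{\mathbf{w}}
\newcommand{\hvec}{\mathbf{h}}
\newcommand{\fvec}{\mathbf{f}}
\newcommand{\gvec}{\mathbf{g}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\avec}{\mathbf{a}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\zvec}{\mathbf{z}}
\newcommand{\Uvec}{\mathbf{U}}
\newcommand{\zetavec}{\boldsymbol\zeta}
\newcommand{\etavec}{\boldsymbol\eta}
\newcommand{\phivec}{\boldsymbol\varphi}
\newcommand{\psivec}{\boldsymbol\psi}
\newcommand{\Gdiv}{\mathbf{G}_{div}}
\newcommand{\Vdiv}{\mathbf{V}_{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
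\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{oss}{Remark}

\allowdisplaybreaks[4]

\begin{document}

\title{\large\textbf{THE ENTROPY OF THE TRAJECTORY ATTRACTOR FOR THE SUN-LIU MODEL AND FOR THE NAVIER-STOKES EQUATIONS IN 3D}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper we estimate the Kolmogorov $\eps$-entropy of the trajectory attractor of the 3D Sun-Liu model for nematic liquid crystals in a periodic box. No uniqueness, regularity or smallness is assumed. In the mean square metric, the entropy per unit time is $O(\eps^{-5/3}\log(1/\eps))$ for every shape of the molecules. It is $O(\eps^{-1}\log(1/\eps))$ for spherical molecules and for the 3D Navier-Stokes equations. The exponent $1$ is optimal: for suitable, arbitrarily small, time-periodic forces the entropy per unit time is at least $c\,\eps^{-1}\log^{-3}(1/\eps)$, and the attractor is infinite-dimensional. The upper bounds are obtained by tracking a weak solution with a Galerkin solution subject to localized corrections, whose number is controlled by the dissipated energy. Finally, we deduce an unconditional form of the Landau-Lifshitz count of the degrees of freedom of a turbulent flow.
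\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we measure the size of the trajectory attractor of the PDE system
\begin{align}
&\uvec_t+\dive(\uvec\otimes\uvec)+\nabla\pi=\nu\Delta\uvec-\dive(\nabla\dvec\odot\nabla\dvec)-\dive S(\Delta\dvec-\fvec(\dvec),\dvec)+\hvec,\label{sy1}\\
&\dvec_t+\uvec\cdot\nabla\dvec-L(\nabla\uvec)\dvec=\Delta\dvec-\fvec(\dvec),\label{sy2}\\
&\dive\uvec=0,\label{sy3}
\end{align}
on the torus $\T=(\R/2\pi\mathbb Z)^3$.

Equations \eqref{sy1} and \eqref{sy3} govern an incompressible fluid with velocity $\uvec$, pressure $\pi$ and viscosity $\nu>0$, driven by a body force $\hvec$. Equation \eqref{sy2} governs the director $\dvec$, and $\fvec=\nabla_{\dvec}W$ is the gradient of the double-well potential $W(\dvec)=(|\dvec|^2-1)^2$. The stretching of the molecules by the flow and the corresponding stress are given by
$$L(A)=\alpha A-(1-\alpha)A^T,\qquad S(\mathbf q,\dvec)=\alpha\,\mathbf q\otimes\dvec-(1-\alpha)\,\dvec\otimes\mathbf q,$$
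where $\alpha\in[0,1]$ encodes the shape of the molecules, $\alpha=1/2$ being the case of spheres. The solutions with $\dvec\equiv\mathbf 0$ are exactly those of the 3D Navier-Stokes equations.

As for the notation, $(\nabla\uvec)_{ij}=\partial_ju_i$, $(\uvec\otimes\vvec)_{ij}=u_iv_j$ and $(\nabla\dvec\odot\nabla\dvec)_{ij}=\partial_i\dvec\cdot\partial_j\dvec$. The divergence of a matrix is taken row by row, and repeated indices are summed. With these conventions
\begin{equation}\label{dual}
S(\mathbf q,\dvec):A=\mathbf q\cdot L(A)\dvec .
\end{equation}

The model was introduced by Sun and Liu \cite{SL}, who added the stretching terms to the system of Lin and Liu \cite{LinLiu}. Cavaterra and Rocca \cite{CR} constructed global weak solutions in 3D. Since no uniqueness theorem is available for them, Frigeri and Rocca \cite{FR} described the long-time dynamics by means of a trajectory attractor in the sense of Chepyzhov and Vishik \cite{CV}. They worked in bounded domains, with forces in $L^2_{tb}(\Vdiv')$, and showed that the attractor is made of the complete bounded trajectories. The periodic setting adopted here is the one used for this model in \cite{WXL,GW,DW}.

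The purpose of an attractor is to reduce the dynamics to a small set. In 2D this is achieved: Grasselli and Wu \cite{GW} proved that the global attractor has finite dimension. In 3D, the theory of \cite{FR} only says that the attractor is compact, and the same is true of the corresponding theory for the Navier-Stokes equations \cite{Se,CV}. The natural measure of the size of a compact set is its $\eps$-entropy \cite{KT}, the logarithm of the number of balls of radius $\eps$ needed to cover it. Finite fractal dimension means entropy $O(\log(1/\eps))$. On the other hand, the Aubin-Lions embedding behind the compactness of the attractor cannot give less than $\eps^{-5}$ in $L^2_{t,x}$, which is the entropy of a ball of $L^2_tH^1_x\cap H^1_tH^{-1}_x$.

We prove two results. Let $\HH^T_\eps$ be the entropy of the set of complete bounded trajectories with force $\hvec$, in the mean square metric for $(\uvec,\dvec,\nabla\dvec)$ on the time interval $(0,T)$, $T\geq1$. The first result (Theorem~\ref{main}) is that, for every $\hvec\in L^2_{tb}(\Vdiv')$,
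$$\HH^T_\eps\leq C\,T\eps^{-\gamma}\log(1/\eps),$$
with $\gamma=5/3$ for all $\alpha$, and with $\gamma=1$ for $\alpha=1/2$ and for the Navier-Stokes equations. The second one (Theorem~\ref{main2}) is that, for some arbitrarily small time-periodic forces in the same class,
$$\HH^T_\eps\geq c\,T\eps^{-1}\log^{-3}(1/\eps).$$
Thus the attractor can have infinite dimension and infinite topological entropy. For spherical molecules and for the Navier-Stokes equations, its largest possible size is determined up to logarithms.

The constants in the upper bound can be followed. For the Navier-Stokes equations we find that, up to a logarithm, $\ell^{-3}$ bits per Kolmogorov time describe the flow to within the Kolmogorov velocity, where $\ell$ is the Kolmogorov length defined by the \emph{mean} dissipation (Corollary~\ref{landau}). This is the count of degrees of freedom predicted by Landau and Lifshitz \cite{LL}.

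Some questions remain open. For $\alpha\neq1/2$ we do not close the gap between the exponents $1$ and $5/3$. The force in the lower bound is singular, so we do not decide whether the attractor is finite-dimensional for smooth forces. Physical boundaries are not treated.

The upper bound is proved by coding. We follow a weak solution with a solution of a Galerkin system of resolution $r$, and we measure the error in $H^{-1}\times L^2$. Whenever a local average of the error becomes too large, we add to the Galerkin solution a bump taken from a fixed finite list. Each correction lowers the squared error by a definite amount. Between corrections, the smallness of all local averages improves the Sobolev inequality for the error, so much that its growth is controlled by the energy estimate alone. Hence few corrections are needed, and their list is a short code for the solution.

Several ingredients are borrowed. The description of entropy through an observer which receives finitely many bits comes from control theory (see, e.g., \cite{LM}) and is related to data assimilation \cite{AOT}. The count of the corrections is Novikoff's argument for the perceptron \cite{No}. We also use the commutator of Constantin, E and Titi \cite{CET}, and a refined Sobolev inequality of G\'erard-Meyer-Oru type \cite{GMO}, proved by Hedberg's method \cite{He}. Comparing liquid crystal flows below the energy level is the idea of the 2D uniqueness proofs in \cite{LTX,DW}. The lower bound rests on the unstable self-similar flow of Albritton, Bru\'e and Colombo \cite{ABC}, found by following the program of Jia and \v Sver\'ak \cite{JS}. One such singularity was glued into a torus in \cite{ABC2}. We need infinitely many of them, at all small scales, which branch independently.

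Among earlier estimates in 3D, the closest ones are the bounds for the characteristic exponents by Ruelle \cite{Ru} and Lieb \cite{Li}, and the dimension bound by Constantin, Foias, Manley and Temam \cite{CFMT}. They involve the norm of $\nabla\uvec$ in $L^{5/2}_{t,x}$, or stronger ones, and are therefore conditional on regularity. Cheskidov, Dai and Kavlie \cite{CDK} introduced a time-dependent determining wavenumber for weak solutions, which does not by itself give a covering of the attractor. We refer to \cite{CV,Ze} for entropy estimates for well-posed problems. To our knowledge, the bounds proved here are new even for the Navier-Stokes equations.

\paragraph{Plan of the paper.}
Section~\ref{sec:up} is devoted to the upper bound: Subsection~\ref{preli} collects the definitions and the a priori estimates, and Subsection~\ref{upper} contains Theorem~\ref{main} and its proof. In Section~\ref{sec:low} we construct the forces for which the exponent $1$ is attained (Theorem~\ref{main2}). Consequences for the attractor, for its sections and for the number of degrees of freedom are drawn in Section~\ref{sec:fur}.

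\section{The case of a general external force}
\label{sec:up}

\subsection{Notation and preliminaries}
\label{preli}

Let $\Gdiv$ and $\Vdiv$ be the spaces of divergence-free fields with zero mean in $L^2(\T)^3$ and in $H^1(\T)^3$, and let $\PP$ be the Leray projector. We write $\|\cdot\|$ for the $L^2(\T)$ norm and $\|\cdot\|_q$ for the $L^q(\T)$ norm. For vector-valued functions, $\|\cdot\|_\infty$ is the maximum of the norms of the components. We say that $\hvec\in L^2_{tb}(\R;\Vdiv')$ if
$$G^2:=\sup_{t\in\R}\int_t^{t+1}\|\hvec\|_{\Vdiv'}^2\,d\tau<\infty .$$
We set
\begin{align*}
\Sigma(\uvec,\dvec)&:=\uvec\otimes\uvec+\nabla\dvec\odot\nabla\dvec+S(\Delta\dvec-\fvec(\dvec),\dvec),\\
N(\uvec,\dvec)&:=-\uvec\cdot\nabla\dvec+L(\nabla\uvec)\dvec-\fvec(\dvec),\\
\mathcal E&:=\frac12\|\uvec\|^2+\frac12\|\nabla\dvec\|^2+\int_\T W(\dvec),\qquad\Uvec:=(\uvec,\nabla\dvec).
\end{align*}

\begin{defn}\label{kerdef}
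A weak solution on $\R$ is a couple $[\uvec,\dvec]$ in $L^\infty_{loc}(\R;\Gdiv\times H^1)\cap L^2_{loc}(\R;\Vdiv\times H^2)$ which satisfies
\begin{equation}\label{weak}
\uvec_t=\nu\Delta\uvec-\PP\dive\Sigma(\uvec,\dvec)+\hvec,\qquad\dvec_t=\Delta\dvec+N(\uvec,\dvec)
\end{equation}
in the sense of distributions. We always take its weakly continuous representative. The kernel $\K_\hvec$ is the set of weak solutions on $\R$ such that $\mathcal E$ is bounded and
\begin{equation}\label{ei}
\mathcal E(t)+\int_s^t\big(\nu\|\nabla\uvec\|^2+\|\Delta\dvec-\fvec(\dvec)\|^2\big)\,d\tau\leq\mathcal E(s)+\int_s^t\langle\hvec,\uvec\rangle\,d\tau
\end{equation}
for a.e. $s$ and all $t\geq s$. The subset of $\K_\hvec$ where $\dvec\equiv\mathbf 0$, i.e., the kernel of the Navier-Stokes equations, is denoted by $\K^0_\hvec$.
\end{defn}

The trajectory attractor is the restriction to $t\geq0$ of the union of the kernels over all complete symbols (see \cite[Section 4]{FR} and \cite[Chap. XIV]{CV}). In particular, for a time-independent force it is the restriction of $\K_\hvec$. We state our results for the kernel and return to the attractor in Section~\ref{sec:fur}.

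\begin{defn}
For $T\geq1$ and a set $\K$ of weak solutions, $\HH^T_\eps(\K)$ is the logarithm of the least number of balls of radius $\eps$ which cover $\K$ in the norm
$$\|[\uvec,\dvec]\|_{(T)}:=\Big(\frac1T\int_0^T\big(\|\uvec\|^2+\|\dvec\|_{H^1}^2\big)\,dt\Big)^{1/2}.$$
\end{defn}

For $p\in\{10/3,4\}$ we put
$$\G_p(t):=1+\|\nabla\Uvec(t)\|^2+\|\nabla\dvec(t)\|_p^p+\|\dvec(t)\|_{3p}^{3p},$$
and we consider the following condition on a weak solution.
\begin{description}
\item[(B)$_{p,R}$] $R\geq1$ and, for all $t\in\R$,
$$\|\uvec(t)\|+\|\dvec(t)\|_{H^1}\leq R,\qquad\int_t^{t+1}\G_p\,d\tau\leq R^2 .$$
\end{description}

\begin{lem}\label{bounds}
Let $\hvec\in L^2_{tb}(\R;\Vdiv')$. There is $R$, depending only on $\nu$ and $G$, such that {\bf (B)}$_{p,R}$ holds on $\K_\hvec$ with $p=10/3$ and, if $\alpha=1/2$, with $p=4$. On $\K_\hvec^0$ it holds with $p=4$ and $R=C(\nu)(1+G)$.
\end{lem}

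\begin{proof}
Let $\mathbf q=\Delta\dvec-\fvec(\dvec)$. From
$-\int_\T\mathbf q\cdot\dvec=\|\nabla\dvec\|^2+4\int_\T(|\dvec|^4-|\dvec|^2)$
we get $\|\nabla\dvec\|^2+\int_\T W(\dvec)\leq\|\mathbf q\|^2+C$. Hence \eqref{ei} gives
$$\mathcal E(t)+c\int_s^t\mathcal E\,d\tau\leq\mathcal E(s)+C\int_s^t\big(1+\|\hvec\|^2_{\Vdiv'}\big)\,d\tau .$$
We apply the integral Gronwall lemma, as in \cite[Proposition 1]{FR}, and let $s\to-\infty$. This yields $\mathcal E\leq C(1+G^2)$. By \eqref{ei}, the integral of $\|\nabla\uvec\|^2+\|\mathbf q\|^2$ over unit intervals obeys the same bound, which settles the case of $\K^0_\hvec$. The case $p=10/3$ follows from $\|\fvec(\dvec)\|\leq C(1+\|\dvec\|_{H^1}^3)$ and from the Gagliardo-Nirenberg inequalities
$$\|\nabla\dvec\|_{10/3}^{10/3}\leq C\|\dvec\|_{H^1}^{4/3}\|\dvec\|_{H^2}^2,\qquad\|\dvec\|_{10}^{10}\leq C\|\dvec\|_{H^1}^{8}\|\dvec\|_{H^2}^2 .$$

If $\alpha=1/2$, the matrix $L(\nabla\uvec)$ is skew-symmetric. Put $\vartheta=(|\dvec|^2-1)_+$. The terms of \eqref{sy2} belong to $L^2_{loc}(\R;L^{3/2})$ and $\vartheta\dvec\in L^2_{loc}(\R;L^3)$, so we may test \eqref{sy2} by $\vartheta\dvec$. We obtain $\frac{d}{dt}\|\vartheta\|^2+16\|\vartheta\|^2\leq0$. Since $\|\vartheta\|$ is bounded on $\R$, it vanishes, i.e., $|\dvec|\leq1$. It remains to use $\|\nabla\dvec\|_4^4\leq C\|\dvec\|_\infty^2\|\nabla^2\dvec\|^2$.
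\end{proof}

Fix a real Schwartz function $\rho$ on $\R^3$ whose Fourier multiplier equals $1$ for $|\xi|\leq1/2$ and $0$ for $|\xi|\geq1$. Let $\rho_r=r^{-3}\rho(\cdot/r)$ and, for a periodic function $g$, let $g_r=\rho_r*g$. The resolution $r$ will always have the form $r=2^{-J}$, with $J\geq0$ an integer. We denote by $P_r$ the orthogonal projection onto the frequencies $|n|\leq1/r$. Thus $P_rg_r=g_r$, and $g_{r'}=g$ if $g=P_rg$ and $r'\leq r/2$. For $g=P_rg$ we define
\begin{equation}\label{tri}
\tri g:=\max_{0\leq j\leq J+1}2^{-3j/2}\|g_{2^{-j}}\|_\infty .
\end{equation}
Since $g_{2^{-j}}$ has at most $C2^{3j}$ Fourier modes, there is an absolute constant $C_0$ such that
\begin{equation}\label{C0}
\tri g\leq C_0\|g\| .
\end{equation}

Finally, $\mathcal X_r$ is the finite-dimensional space $P_r(\Gdiv\times L^2(\T)^3)$, with the Hilbert norm
$$\|[\zvec,\zetavec]\|_*^2:=\|\nabla(-\Delta)^{-1}\zvec\|^2+\|\zetavec\|^2,$$
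which is the norm of $\Vdiv'\times L^2$. On $\mathcal X_r$ we consider the Galerkin system
\begin{equation}\label{gal}
\zvec_t=\nu\Delta\zvec-P_r\PP\dive\Sigma(\zvec,\zetavec)+\hvec_r,\qquad\zetavec_t=\Delta\zetavec+P_rN(\zvec,\zetavec).
\end{equation}
It is a system of ODEs with polynomial nonlinearity, so its solutions are unique.

\subsection{The upper bound for the entropy}
\label{upper}

Our first main result is the following.

\begin{thm}\label{main}
Let $\nu>0$, $\alpha\in[0,1]$ and $\hvec\in L^2_{tb}(\R;\Vdiv')$. There is a constant $C$, depending only on $\nu$, $\alpha$ and $G$, such that, for all $T\geq1$ and $0<\eps\leq1/2$,
$$\HH^T_\eps(\K_\hvec)\leq C\,T\eps^{-5/3}\log(1/\eps),\qquad\HH^T_\eps(\K^0_\hvec)\leq C\,T\eps^{-1}\log(1/\eps).$$
In addition, if $\alpha=1/2$, then
$$\HH^T_\eps(\K_\hvec)\leq C\,T\eps^{-1}\log(1/\eps).$$
\end{thm}

The proof relies on two propositions. In the rest of this section, $c$ and $C$ denote positive constants which depend only on $\nu$ and $\alpha$, unless otherwise stated.

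Given a weak solution $[\uvec,\dvec]$ and a solution $[\zvec,\zetavec]$ of \eqref{gal} with the same force, we define the error $\evec$ by
$$\wvec:=\uvec_r-\zvec,\qquad\etavec:=\dvec_r-\zetavec,\qquad\phivec:=(-\Delta)^{-1}\wvec,\qquad\evec:=(\nabla\phivec,\etavec).$$
Notice that $\|\evec\|=\|[\wvec,\etavec]\|_*$, that $\|\nabla\evec\|^2=\|\wvec\|^2+\|\nabla\etavec\|^2$, and that $|\wvec|+|\nabla\etavec|\leq C|\nabla\evec|$ pointwise. The first proposition shows that the error grows very slowly as long as its local averages are small.

\begin{prop}\label{errprop}
Let $p\in\{10/3,4\}$. There is $\kappa_0\in(0,1)$, depending only on $\nu$ and $\alpha$, with the following property. Set
\begin{equation}\label{kappa}
\kappa=\kappa(r):=\kappa_0\,r^{(7-p)/2}.
\end{equation}
Then $\tri\evec\leq4\kappa$ implies $|\evec|\leq1$. Moreover, at almost every time at which $\tri\evec\leq4\kappa$,
\begin{equation}\label{errin}
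\frac d{dt}\|\evec\|^2+3\|\evec\|^2+c\|\nabla\evec\|^2\leq Cr^2\G_p .
\end{equation}
\end{prop}

\begin{proof}
Put $a:=\kappa r^{-3/2}=\kappa_0r^{(4-p)/2}\leq\kappa_0$. Taking $j=J+1$ in \eqref{tri} we get
\begin{equation}\label{sup}
|\evec|\leq Ca\leq C\kappa_0 ,
\end{equation}
which is at most $1$ if $\kappa_0$ is small.

\medskip\noindent\emph{Step 1: the residuals.}
The couple $[\uvec_r,\dvec_r]$ solves \eqref{gal} with $\Sigma+R_1$ and $N+R_2$ in place of $\Sigma$ and $N$, where
$$R_1:=\Sigma(\uvec,\dvec)_r-\Sigma(\uvec_r,\dvec_r),\qquad R_2:=N(\uvec,\dvec)_r-N(\uvec_r,\dvec_r).$$
Let $\delta_yg(x):=g(x-y)-g(x)$ and $\mu_r(y):=r^{-3}(1+|y|/r)^{-8}$, so that $|\rho_r|+r|\nabla\rho_r|\leq C\mu_r$. Define $b\geq0$ and $Y$ by
\begin{align*}
b(x)^2&:=\int_{\R^3}\mu_r(y)\big(|\delta_y\Uvec(x)|^2+|\delta_y\dvec(x)|^2\big)\,dy,\\
Y(x)&:=\int_{\R^3}\mu_r(y)\Big[\big(1+|\nabla\Uvec|+|\nabla\dvec|^2+|\dvec|^6\big)(x-y)+\frac{|\delta_y\dvec(x)|^2}{r^2}+|\dvec(x)|^6\Big]dy .
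\end{align*}
We use $\|\delta_yg\|_q\leq|y|\,\|\nabla g\|_q$, the Poincar\'e inequality for $\nabla\dvec$, Minkowski's inequality and $p/2\leq2$ to obtain
\begin{equation}\label{bY}
\int_\T b^2\leq Cr^2\|\nabla\Uvec\|^2,\qquad\int_\T Y^{p/2}\leq C\G_p .
\end{equation}
By Jensen's inequality we also have, pointwise,
\begin{equation}\label{Ylow}
1+|\nabla\Uvec_r|+|\nabla\dvec_r|^2+|\dvec_r|^6\leq CY .
\end{equation}
We claim that
\begin{equation}\label{res}
|R_1|+|R_2|\leq C\big(b^2+bY^{1/2}\big).
\end{equation}
The residuals contain three kinds of terms. If $g$ and $g'$ are components of $\Uvec$, then
$$(gg')_r-g_rg'_r=\int\rho_r\,\delta_yg\,\delta_yg'\,dy-\int\rho_r\,\delta_yg\,dy\int\rho_r\,\delta_yg'\,dy ,$$
which is bounded by $Cb^2$. This covers $\uvec\otimes\uvec$, $\nabla\dvec\odot\nabla\dvec$ and $\uvec\cdot\nabla\dvec$.

The terms $S(\Delta\dvec,\dvec)$ and $L(\nabla\uvec)\dvec$ are sums of products $\partial_kg\,d_l$, with $g$ a component of $\Uvec$. Since $\partial_kg(x-y)=-\partial_{y_k}\delta_yg(x)$, an integration by parts gives
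$$(\partial_kg\,d_l)_r-\partial_kg_r\,(d_l)_r=\int\delta_yg\;\partial_{y_k}(\rho_r\,\delta_yd_l)\,dy-\int\partial_k\rho_r\,\delta_yg\,dy\int\rho_r\,\delta_yd_l\,dy .$$
By the Cauchy-Schwarz inequality, both terms on the right are bounded by $CbY^{1/2}$.

Lastly, let $\Psi(\dvec)$ stand for $\fvec(\dvec)$ or $S(\fvec(\dvec),\dvec)$. Then
\begin{equation}\label{lip}
|\Psi(\dvec)-\Psi(\dvec')|\leq C(1+|\dvec|^3+|\dvec'|^3)|\dvec-\dvec'| .
\end{equation}
Hence both $|\Psi(\dvec)_r-\Psi(\dvec)|$ and $|\Psi(\dvec)-\Psi(\dvec_r)|$ are bounded by $CbY^{1/2}$. This proves \eqref{res}.

\medskip\noindent\emph{Step 2: the error identity.}
We subtract the two systems and test by $\phivec$ and $\etavec$. The force cancels and the projections can be dropped, so that
\begin{align}
\frac12\frac d{dt}\|\evec\|^2+\nu\|\wvec\|^2+\|\nabla\etavec\|^2
&=\int_\T\big(\Sigma(\uvec_r,\dvec_r)-\Sigma(\zvec,\zetavec)+R_1\big):\nabla\phivec\nonumber\\
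&\quad+\int_\T\big(N(\uvec_r,\dvec_r)-N(\zvec,\zetavec)+R_2\big)\cdot\etavec .\label{ident}
\end{align}
It is essential that the undifferentiated velocity does not appear in the estimate of the right-hand side. Write $\vvec=\uvec_r$, so that $\vvec\otimes\vvec-\zvec\otimes\zvec=\wvec\otimes\vvec+\vvec\otimes\wvec-\wvec\otimes\wvec$. Since $\wvec=-\Delta\phivec$ and $\dive\vvec=0$,
$$\int_\T w_iv_j\,\partial_j\varphi_i=\int_\T\partial_k\varphi_i\,\partial_kv_j\,\partial_j\varphi_i .$$
Since $\dive\phivec=0$, we also have $w_j=-\partial_k(\partial_k\varphi_j-\partial_j\varphi_k)$. By antisymmetry in $j$ and $k$,
$$\int_\T v_iw_j\,\partial_j\varphi_i=\int_\T(\partial_k\varphi_j-\partial_j\varphi_k)\,\partial_kv_i\,\partial_j\varphi_i .$$
The convective term therefore contributes at most $C\int_\T(|\nabla\uvec_r||\evec|^2+|\evec||\nabla\evec|^2)$.

Next, $\uvec_r\cdot\nabla\dvec_r-\zvec\cdot\nabla\zetavec=\wvec\cdot\nabla\dvec_r+\zvec\cdot\nabla\etavec$, and the last term is orthogonal to $\etavec$. Thus the transport of the director and the stress $\nabla\dvec\odot\nabla\dvec$ contribute at most $C\int_\T(|\nabla\dvec_r||\evec||\nabla\evec|+|\evec||\nabla\evec|^2)$.

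For the stretching terms we write
\begin{align*}
S(\Delta\dvec_r,\dvec_r)-S(\Delta\zetavec,\zetavec)&=S(\Delta\dvec_r,\etavec)+S(\Delta\etavec,\zetavec),\\
L(\nabla\uvec_r)\dvec_r-L(\nabla\zvec)\zetavec&=L(\nabla\uvec_r)\etavec+L(\nabla\wvec)\zetavec .
\end{align*}
The first summands contribute at most $C\int_\T|\nabla\Uvec_r||\evec|^2$. By \eqref{dual}, the second ones add up to
\begin{align*}
&\int_\T\big(\Delta\etavec\cdot L(\nabla\phivec)\zetavec-\etavec\cdot L(\nabla\Delta\phivec)\zetavec\big)\\
&\qquad=-\int_\T\big(\partial_k\etavec\cdot L(\nabla\phivec)\partial_k\zetavec-\etavec\cdot L(\nabla\partial_k\phivec)\partial_k\zetavec\big),
\end{align*}
which is at most $C\int_\T(|\nabla\dvec_r|+|\nabla\evec|)|\evec||\nabla\evec|$. Finally, by \eqref{lip} and $|\evec|\leq1$, the terms containing $\fvec$ contribute at most $C\int_\T(1+|\dvec_r|^3)|\evec|^2$.

In view of \eqref{Ylow} and \eqref{res}, the right-hand side of \eqref{ident} is bounded by
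$$C\int_\T\big(Y|\evec|^2+Y^{1/2}|\evec||\nabla\evec|+|\evec||\nabla\evec|^2+b^2|\evec|+bY^{1/2}|\evec|\big).$$
We now fix $\kappa_0$ so small that, by \eqref{sup}, the third term is absorbed on the left. Young's inequality, \eqref{bY} and $Y\geq c$ then give
\begin{equation}\label{pre}
\frac d{dt}\|\evec\|^2+3\|\evec\|^2+c\|\nabla\evec\|^2\leq C\int_\T Y|\evec|^2+Cr^2\|\nabla\Uvec\|^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the refined Sobolev inequality.}
Let $M$ be the Hardy-Littlewood maximal function of $|\nabla\evec|$, so that $\|M\|\leq C\|\nabla\evec\|$. For every $j\geq0$ we have $|\evec_{2^{-j}}|\leq C\kappa2^{3j/2}$ and $|\evec-\evec_{2^{-j}}|\leq C2^{-j}M$. At a given point we take $j=0$ if $M\leq\kappa$, and we take $2^{5j/2}$ comparable to $M/\kappa$ otherwise. Together with \eqref{sup}, this gives
$$|\evec|\leq C(\kappa+m),\qquad m:=\min\big\{a,\ \kappa^{2/5}M^{3/5}\big\}.$$
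Let $q=2p/(p-2)\geq4$. Then
$$m^q\leq a^{q-10/3}\kappa^{4/3}M^2=a^{q-2}r^2M^2 .$$
We apply Young's inequality with the conjugate exponents $q/2$ and $p/2$. For every $\theta>0$,
$$Ym^2\leq\theta M^2+C_\theta\,(a^{q-2}r^2)^{p/q}\,Y^{p/2}=\theta M^2+C_\theta\,a^2r^{p-2}\,Y^{p/2}.$$
By \eqref{kappa} we have $a^2r^{p-2}\leq r^2$. Moreover, $\kappa^2Y\leq Cr^2Y^{p/2}$. Hence, by \eqref{bY},
$$\int_\T Y|\evec|^2\leq C\theta\|\nabla\evec\|^2+C_\theta\,r^2\G_p .$$
Inserting this into \eqref{pre}, with $\theta$ small, we obtain \eqref{errin}.
\end{proof}

The second proposition turns \eqref{errin} into a covering.

\begin{prop}\label{covprop}
Let $p\in\{10/3,4\}$, and let $\K$ be a set of weak solutions on $\R$ which have the same force and satisfy {\bf (B)}$_{p,R}$. Let $T\geq1$, $r=2^{-J}$, and
$$\Lambda:=R^2+\sup_{\K}\int_0^T\G_p\,dt .$$
Then there is a finite set $\mathcal Z$ of functions from $[0,T]$ to $\mathcal X_r$ such that
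\begin{equation}\label{card}
\log\#\mathcal Z\leq C\Lambda\,r^{p-5}\log(2R/r),
\end{equation}
and such that every $[\uvec,\dvec]\in\K$ satisfies, for some $[\zvec,\zetavec]\in\mathcal Z$,
\begin{equation}\label{approx}
\|[\uvec-\zvec,\dvec-\zetavec]\|_{(T)}\leq Cr\sqrt{\Lambda/T},\qquad\|[\uvec-\zvec,\dvec-\zetavec](0)\|_*\leq CRr .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the corrections.}
By Bernstein's inequality there is a grid in $\T$, with at most $Cr^{-3}$ points, on which every $g=P_rg$ attains at least half of its supremum norm. Consider on $\mathcal X_r$ the linear functionals
$$[\wvec,\etavec]\mapsto\pm2^{-3j/2}\,(e_i)_{2^{-j}}(x),$$
where $0\leq j\leq J+1$, $x$ is a grid point and $e_i$ is a component of $\evec=(\nabla(-\Delta)^{-1}\wvec,\etavec)$. Let $\mathcal D_r\subset\mathcal X_r$ be the set of their Riesz representatives. Then $\#\mathcal D_r\leq Cr^{-4}$ and, by \eqref{C0}, $\|\phi\|_*\leq C_0$ for all $\phi\in\mathcal D_r$.

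Suppose that $([\wvec,\etavec],\phi)_*>\kappa$ for some $\phi\in\mathcal D_r$. A \emph{correction} consists in adding $\kappa C_0^{-2}\phi$ to $[\zvec,\zetavec]$. It lowers $\|\evec\|^2$ by at least
\begin{equation}\label{gain}
2\kappa C_0^{-2}\kappa-\kappa^2C_0^{-4}C_0^2=\kappa^2/C_0^2 .
\end{equation}
Hence, after finitely many corrections, no such $\phi$ is left, and then $\tri\evec\leq2\kappa$.

\medskip\noindent\emph{Step 2: the time step.}
Integrating by parts in the stretching terms, we can write both $\Sigma(\uvec,\dvec)$ and $N(\uvec,\dvec)$ in the form $F_0+\dive F_1$, with
$$\|F_0\|_1+\|F_1\|_1\leq C(1+\|\uvec\|+\|\dvec\|_{H^1})^4 .$$
As long as $\tri\evec\leq4\kappa$ we have $|\evec|\leq1$, and thus $\|\zvec\|+\|\zetavec\|_{H^1}\leq CR/r$. Moreover, $\|P_r(F_0+\dive F_1)\|\leq Cr^{-5/2}(\|F_0\|_1+\|F_1\|_1)$. Since the force does not appear in the equation for $\evec$, we conclude that $\|\evec_t\|\leq CR^4r^{-7}$.

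Recall that $\kappa\geq\kappa_0r^2$. Let $\tau(r):=1/\lceil C_1R^4r^{-9}\rceil$, with $C_1$ large. By \eqref{C0} and a continuity argument, if $\tri\evec\leq2\kappa$ at some time, then the solution of \eqref{gal} exists and satisfies $\tri\evec\leq3\kappa$ for a further time $\tau(r)$.

We can now \emph{track at resolution $r$} a given element of $\K$ on an interval $[t_0,t_1]$, with $t_0$ an integer. At each time in $(t_0+\tau(r)\mathbb Z)\cap[t_0,t_1)$ we perform corrections until none is possible, and between these times we solve \eqref{gal}. Then \eqref{errin} holds almost everywhere, and the jumps of $\|\evec\|^2$ obey \eqref{gain}. Let $E$ be the value of $\|\evec(t_0)\|^2$ before the corrections, and let $n$ be the total number of corrections. We obtain
\begin{align}
&\|\evec(t_1)\|^2\leq e^{-3(t_1-t_0)}E+Cr^2\int_{t_0}^{t_1}\G_p\,dt,\label{decay}\\
&n\kappa^2+\int_{t_0}^{t_1}\|\evec\|_{H^1}^2\,dt\leq CE+Cr^2\int_{t_0}^{t_1}\G_p\,dt .\label{count}
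\end{align}

\medskip\noindent\emph{Step 3: initialization and accuracy.}
Put $r_j=2^{-j}$. We start from $[\zvec,\zetavec]=[\mathbf 0,\mathbf 0]$ at time $-J$. For $j=0,\dots,J-1$ we track at resolution $r_j$ on $[j-J,j-J+1]$, and then we track at resolution $r_J=r$ on $[0,T]$. Since $\mathcal X_{r_j}\subset\mathcal X_{r_{j+1}}$, the final state of each stage can be used as the initial state of the next one.

Let $E_j$ be the initial squared error of stage $j$. We have $E_0\leq CR^2$ and, at all times,
\begin{equation}\label{filter}
\|[\uvec-\uvec_{r_j},\dvec-\dvec_{r_j}]\|_*\leq CRr_j .
\end{equation}
Hence \eqref{decay} gives $E_{j+1}\leq2e^{-3}E_j+CR^2r_j^2$. Since $2e^{-3}<1/8$, it follows by induction that $E_j\leq CR^2r_j^2$. By \eqref{count} and \eqref{kappa}, stage $j<J$ uses at most $CR^2r_j^{p-5}$ corrections, and the last stage uses at most $C\Lambda r^{p-5}$. In total there are at most
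$$n_0:=\lceil C\Lambda r^{p-5}\rceil$$
corrections.

The first estimate in \eqref{approx} follows from \eqref{count} on $[0,T]$ and from
$$\|\uvec-\uvec_r\|+\|\dvec-\dvec_r\|_{H^1}\leq Cr\|\nabla\Uvec\|.$$
The second one follows from $E_J\leq CR^2r^2$ and \eqref{filter}.

\medskip\noindent\emph{Step 4: counting.}
Let $\mathcal Z$ be the set of all the functions $[\zvec,\zetavec]$ on $[0,T]$ produced in this way. The force is fixed, and corrections performed at the same time commute. Hence $[\zvec,\zetavec]$ is determined by the multiset of the couples $(t,\phi)$ which record the time and the type of each correction. The number of possible couples is at most
$$P:=C(J+T)R^4r^{-9}r^{-4}\leq CTR^4r^{-14}.$$
We may take $P$ to be an integer. The number of multisets with at most $n_0$ elements is
$$\binom{n_0+P}{n_0}\leq\big(e(1+P/n_0)\big)^{n_0}.$$
Since $\G_p\geq1$, we have $\Lambda\geq T$, and so $P/n_0\leq CR^4r^{-14}$. This proves \eqref{card}.
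\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition~\ref{covprop} with the values of $p$ and $R$ given by Lemma~\ref{bounds}. We have $\Lambda\leq3R^2T$. Thus the radius in \eqref{approx} is at most $CRr$, and we choose the largest $r=2^{-J}\leq1$ for which $CRr\leq\eps$. The conclusion follows from \eqref{card}, because $5-p=5/3$ for $p=10/3$ and $5-p=1$ for $p=4$.
\end{proof}

\begin{oss}
{\upshape Proposition~\ref{covprop} uses no energy inequality, either global or local, and it only involves the solutions on the interval $[-J,T]$. The proofs also apply to the model of Lin and Liu \cite{LinLiu}, in which $L=S=0$. In that case $|\dvec|\leq1$ on the kernel, and the exponent is $1$.}
\end{oss}

\section{The case of a singular time-periodic force}
\label{sec:low}

We now show that the exponent $1$ in Theorem~\ref{main} cannot be lowered. Since $\K^0_\hvec\subset\K_\hvec$, the next result holds for the Sun-Liu system with any $\alpha$.

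\begin{thm}\label{main2}
For every $\nu>0$ and $\beta>0$ there are a $1$-periodic force $\hvec$, with
$$\int_0^1\|\hvec\|^2_{\Vdiv'}\,dt\leq\beta,$$
and constants $c,\eps_0>0$ such that
\begin{equation}\label{low}
\HH^T_\eps(\K^0_\hvec)\geq c\,T\eps^{-1}\log^{-3}(1/\eps),\qquad\forall\,T\geq1,\quad\forall\,\eps\in(0,\eps_0).
\end{equation}
Furthermore, $\K_\hvec^0$ has infinite Hausdorff dimension in the norm $\|\cdot\|_{(1)}$. Both assertions remain true for the subset of $\K_\hvec^0$ on which \eqref{ei} is an equality.
\end{thm}

The force consists of many short pulses. A pulse of size $r$ costs $Cr$ in the squared $L^2(\Vdiv')$ norm, and it allows the solution to branch into alternatives at distance $cr^{3/2}$ in $L^2_{t,x}$. About $1/r$ pulses per period thus produce about $1/r$ bits at accuracy $r$. We recall from \cite[Theorem 1.3 (A)]{ABC} the instability which is responsible for the branching.

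\begin{thm}[Albritton, Bru\'e, Colombo]\label{abc}
There are a real divergence-free field $\avec\in C_c^\infty(\R^3)^3$, a number $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda>0$, and a nonzero complex divergence-free field $\avec_1\in H^2(\R^3)^3$ such that
$$\vvec(x,t)=t^{-1/2}\avec(x/\sqrt t),\qquad\psivec(x,t)=t^{\lambda-1/2}\avec_1(x/\sqrt t)$$
satisfy, on $\R^3\times(0,\infty)$,
\begin{equation}\label{lin}
\psivec_t-\nu\Delta\psivec+\PP\dive(\vvec\otimes\psivec+\psivec\otimes\vvec)=\mathbf 0 .
\end{equation}
\end{thm}

In \cite{ABC} the viscosity is $1$; the general case follows by passing to $\nu\vvec(x,\nu t)$ and $\psivec(x,\nu t)$. In this section the constants may depend on $\nu$ and on the objects of Theorem~\ref{abc}.

Let $B$ be a ball centered at the origin which contains the support of $\avec$, and let $Q:=B\times(0,1)$. Fix a smooth function $\chi$ with $\chi(t)=1$ for $t\leq1/4$ and $\chi(t)=0$ for $t\geq1$. The \emph{unit pulse} is $\vvec_*:=\chi\vvec$, extended by zero to $t\leq0$. It vanishes outside $Q$. On $\R^3$ we set
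$$\B_*\yvec(t):=-\int_0^te^{\nu(t-s)\Delta}\PP\dive(\vvec_*\otimes\yvec+\yvec\otimes\vvec_*)(s)\,ds ,$$
which depends only on the restriction of $\yvec$ to $Q$. We shall use the standard estimate
\begin{equation}\label{heat}
\|e^{\nu t\Delta}\PP\dive F\|_{L^4}\leq Ct^{-7/8}\|F\|_{L^2}.
\end{equation}
On the torus it holds with an additional factor $e^{-ct}$.

Theorem~\ref{main2} is also a consequence of two propositions. The first one concerns a single pulse.

\begin{prop}\label{linprop}
There is $\sigma\in(0,1/8)$ with the following property. Let $X$ be the Banach space of real vector fields on $Q$ with norm
$$\|\yvec\|_X:=\esssup_{0<t<1}\,t^{1/8-\sigma}\|\yvec(t)\|_{L^4(B)} .$$
Then $I-\B_*$ has a bounded linear right inverse $\mathcal T$ on $X$, and $\yvec_*=\B_*\yvec_*$ for some nonzero $\yvec_*\in X$.
\end{prop}

\begin{proof}
For a divergence-free $\psivec_0\in L^2(\R^3)^3$, solve \eqref{lin} on $[1,4]$ with $\psivec(1)=\psivec_0$, and put $\Phi\psivec_0:=2\psivec(2\,\cdot,4)$. The map $\psivec_0\mapsto2(e^{3\nu\Delta}\psivec_0)(2\,\cdot)$ has norm at most $2^{-1/2}$ on $L^2$. It differs from $\Phi$ by a compact operator. Indeed, $\psivec$ is bounded in $L^2(1,4;H^1)\cap H^1(1,4;H^{-1})$ and $\vvec$ has compact support, so that $\psivec_0\mapsto\vvec\otimes\psivec$ is compact with values in $L^2(\R^3\times(1,4))$.

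Hence the spectrum of $\Phi$ is discrete in $\{|z|>2^{-1/2}\}$. We choose $0<\sigma<\min\{1/8,\operatorname{Re}\lambda\}$ so that it does not meet the circle $|z|=4^\sigma$. Let $P_-$ and $P_+$ be the spectral projections for the interior and the exterior of this circle. They are real operators, and there are $\theta_-<4^\sigma<\theta_+$ such that
$$\|\Phi^kP_-\|\leq C\theta_-^k,\qquad\|\Phi^{-k}P_+\|\leq C\theta_+^{-k},\qquad k\geq0 .$$

Let $\|\gvec\|_X\leq1$ and $F:=\vvec_*\otimes\gvec+\gvec\otimes\vvec_*$. Since $\|\vvec_*(t)\|_{L^4}\leq Ct^{-1/8}$, we have $\|F(t)\|_{L^2}\leq Ct^{\sigma-1/4}$. We look for a divergence-free solution on $\R^3\times(0,1)$ of
\begin{equation}\label{inh}
\psivec_t-\nu\Delta\psivec+\PP\dive(\vvec_*\otimes\psivec+\psivec\otimes\vvec_*)=-\PP\dive F .
\end{equation}
Set $\psivec_n:=2^{-n}\psivec(2^{-n}\cdot,4^{-n})$ for $n\geq1$. By scaling and by the energy estimate, solving \eqref{inh} on $[4^{-n-1},4^{-n}]$ leads to the relation $\psivec_n=\Phi\psivec_{n+1}+\gvec_n$. Here $\gvec_n$ depends linearly on $\gvec$, and $\|\gvec_n\|_{L^2}\leq C4^{-n\sigma}$. These relations are all satisfied by
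$$\psivec_n:=\sum_{m\geq n}\Phi^{m-n}P_-\gvec_m-\sum_{1\leq m<n}\Phi^{m-n}P_+\gvec_m ,$$
and $\|\psivec_n\|_{L^2}\leq C4^{-n\sigma}$. This defines a solution of \eqref{inh} on $(0,1/4]$, which we continue up to $t=1$. The energy estimate on each of the above intervals and on $[1/4,1]$ gives
\begin{equation}\label{L2}
\|\psivec(t)\|_{L^2}\leq Ct^{1/4+\sigma}.
\end{equation}
In particular $\psivec(t)\to\mathbf 0$ as $t\to0$, and Duhamel's formula reads $\psivec=\B_*(\psivec+\gvec)$. Since $|\vvec_*|\leq Ct^{-1/2}$, \eqref{L2} and \eqref{heat} yield
$$\|\psivec(t)\|_{L^4}\leq C\int_0^t(t-s)^{-7/8}s^{\sigma-1/4}\,ds\leq Ct^{\sigma-1/8}.$$
Thus $\mathcal T\gvec:=\gvec+\psivec|_Q$ is a bounded right inverse of $I-\B_*$.

Finally, take a nonzero real or imaginary part of the solution in Theorem~\ref{abc} on $(0,1/4]$, and continue it by \eqref{inh} with $F=0$. Since $\sigma<\operatorname{Re}\lambda$, it satisfies \eqref{L2}. As above, its restriction $\yvec_*$ to $Q$ belongs to $X$, and the solution coincides with $\B_*\yvec_*$ on $\R^3\times(0,1)$. In particular $\yvec_*\neq\mathbf 0$.
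\end{proof}

Let us now construct the force. Let $k_0\geq4$ be a large integer, such that $2^{-k_0}\operatorname{diam}B\leq1$. For every $k\geq k_0$ we place in $[0,1)$ a number
$$M_k:=\lfloor2^k/k^2\rfloor$$
of intervals of length $2^{-k}$, all of them pairwise disjoint. This is possible because $\sum_{k\geq k_0}k^{-2}<1$. We repeat them $1$-periodically and label the resulting \emph{slots} as $I_i=[t_i,t_i+r_i)$, $i\in\mathcal I$. For a field $\yvec$ on $Q$, its $i$-th copy is
\begin{equation}\label{copy}
r_i^{-1}\yvec\big(x/r_i,(t-t_i)/r_i^2\big),\qquad(x,t)\in Q_i:=r_iB\times(t_i,t_i+r_i^2),
\end{equation}
where $r_iB$ is regarded as a subset of $\T$. Notice that $Q_i$ occupies only the beginning of the slot $I_i$. Let $\bar\uvec$ be equal to the $i$-th copy of $\vvec_*$ on $Q_i$, and to zero outside $\bigcup_iQ_i$. It is divergence-free and has zero mean. We define
\begin{equation}\label{force}
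\hvec:=\bar\uvec_t-\nu\Delta\bar\uvec+\PP\dive(\bar\uvec\otimes\bar\uvec).
\end{equation}
We have $\|\vvec_*(t)\|_{L^2}\leq Ct^{1/4}$ and
$$\|\partial_t\vvec_*(t)\|_{L^{6/5}}+\|\nabla\vvec_*(t)\|_{L^2}+\|\vvec_*(t)\|_{L^4}^2\leq Ct^{-1/4}.$$
By scaling and by the embedding $L^{6/5}\subset H^{-1}$, we deduce that $\bar\uvec$ is bounded in $\Gdiv$ and that
\begin{equation}\label{small}
\int_0^1\big(\|\bar\uvec_t\|^2_{\Vdiv'}+\|\nabla\bar\uvec\|^2+\|\bar\uvec\|_4^4+\|\hvec\|^2_{\Vdiv'}\big)\,dt\leq C\sum_{k\geq k_0}M_k2^{-k}\leq\frac C{k_0}.
\end{equation}

The second proposition states that the branch followed at each pulse can be prescribed independently. For $\mathbf s=(s_i)_{i\in\mathcal I}$ we write $|\mathbf s|_\infty=\sup_i|s_i|$.

\begin{prop}\label{famprop}
If $k_0$ is large enough, there is a map $\mathbf s\mapsto\uvec^{\mathbf s}$, defined on $[-1,1]^{\mathcal I}$, such that $[\uvec^{\mathbf s},\mathbf 0]\in\K^0_\hvec$ satisfies the energy equality, and
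\begin{align}
&\|\uvec^{\mathbf s}-\uvec^{\mathbf s'}\|_{L^2(\T\times(0,1))}\leq C|\mathbf s-\mathbf s'|_\infty,\label{upl}\\
&\|\uvec^{\mathbf s}-\uvec^{\mathbf s'}\|_{L^2(Q_i)}\geq c\,r_i^{3/2}|\mathbf s-\mathbf s'|_\infty\qquad\mbox{whenever }|s_i-s_i'|=|\mathbf s-\mathbf s'|_\infty .\label{sep}
\end{align}
\end{prop}

\begin{proof}
On the torus define
$$\B(\yvec,\wvec)(t):=-\int_{-\infty}^te^{\nu(t-s)\Delta}\PP\dive(\yvec\otimes\wvec+\wvec\otimes\yvec)(s)\,ds .$$
We look for $\uvec=\bar\uvec+\wvec$, where
\begin{equation}\label{mild}
\wvec=\B(\bar\uvec,\wvec)+\tfrac12\B(\wvec,\wvec).
\end{equation}

\medskip\noindent\emph{Step 1: the function spaces.}
For $t>0$ let
$$g(t):=\min\{t^{\sigma-1/8},t^{-7/8}\},\qquad\bar g(t):=\min\{t^{-1/8},t^{-7/8}\}\geq g(t).$$
Set $\omega_i(t):=r_i^{-1/4}g((t-t_i)/r_i^2)$ for $t>t_i$, and define $\bar\omega_i$ from $\bar g$ in the same way. Let $\omega:=1+\omega_i$ on $I_i$, and $\omega:=1$ outside the slots. We work in the Banach space $Z$ of fields on $\T\times\R$ with norm
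$$\|\wvec\|_Z:=\esssup_{t\in\R}\|\wvec(t)\|_4/\omega(t).$$
Let $X_i$ be the space of fields on $Q_i$ with norm $\esssup_t\|\yvec(t)\|_{L^4(r_iB)}/\omega_i(t)$. The rescaling \eqref{copy} is an isometry of $X$ onto $X_i$. It transforms $\B_*$, $\mathcal T$ and $\yvec_*$ into objects which we call $\B_i$, $\mathcal T_i$ and $\yvec_i$. Since $\sigma<1/8$, we have $1\leq\omega_i\leq\omega\leq2\omega_i$ on $(t_i,t_i+r_i^2)$. Moreover, $\|\bar\uvec(t)\|_4\leq C\bar\omega_i(t)$ on $I_i$.

\medskip\noindent\emph{Step 2: the interaction of the pulses.}
Let $K(t):=t^{-7/8}e^{-ct}$ be the kernel in the periodic version of \eqref{heat}. The product $\bar gg$ equals $t^{\sigma-1/4}$ for $t\leq1$ and $t^{-7/4}$ for $t\geq1$. Therefore $\int_0^t(t-s)^{-7/8}(\bar gg)(s)\,ds\leq Cg(t)$ and, after rescaling,
\begin{equation}\label{own}
\int_{t_i}^t(t-s)^{-7/8}\,\bar\omega_i\omega_i\,ds\leq C\omega_i(t),\qquad t>t_i .
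\end{equation}
If the slot $I_j$ has ended by time $t$, then $\omega_j(t)=r_j^{3/2}(t-t_j)^{-7/8}$, and \eqref{own} gives
$$\int_{I_j}K(t-s)\,\bar\omega_j\omega_j\,ds\leq Cr_j^{3/2}K(t-t_j)\leq Cr_j^{1/2}\int_{I_j}K(t-s)\,ds .$$
The slots are disjoint and $K$ is integrable. Hence
\begin{equation}\label{past}
\sum_{j:\ t_j+r_j\leq t}\ \int_{I_j}K(t-s)\,\bar\omega_j\omega_j\,ds\leq C2^{-k_0/2}.
\end{equation}
Since $\omega^2\leq2+2\bar\omega_i\omega_i$ on $I_i$, \eqref{own} and \eqref{past} imply
\begin{equation}\label{bil}
\|\B(\wvec,\wvec')\|_Z\leq C\|\wvec\|_Z\|\wvec'\|_Z,\qquad\|\B(\bar\uvec,\wvec)\|_Z\leq C\sup_i\|\wvec\|_{X_i}.
\end{equation}
We also claim that
\begin{equation}\label{loc}
\|\B(\bar\uvec,\wvec)-\B_i\wvec\|_{X_i}\leq C2^{-k_0/2}\|\wvec\|_Z .
\end{equation}
On $Q_i$, the contribution of the earlier pulses is controlled by \eqref{past}. As for the $i$-th pulse, the kernel of $e^{\nu t\Delta}\PP\dive$ on $\R^3$ is bounded by $C(|x|+\sqrt t)^{-4}$, and the kernel on $\T$ is its periodization. Their difference is thus uniformly bounded for $|x|\leq1$. It contributes, pointwise on $Q_i$, at most
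$$C\int_{I_i}\|\bar\uvec\|_4\|\wvec\|_4\,ds\leq Cr_i^{3/2}\|\wvec\|_Z .$$
Since $\omega_i\geq1$ on $(t_i,t_i+r_i^2)$, \eqref{loc} follows.

\medskip\noindent\emph{Step 3: the fixed point.}
Let $\delta>0$ and $\mathbf s\in[-1,1]^{\mathcal I}$. For $\wvec\in Z$ we define, on each $Q_i$,
$$\mathcal N_i(\wvec):=\B(\bar\uvec,\wvec)-\B_i\wvec+\tfrac12\B(\wvec,\wvec),\qquad\yvec:=\mathcal T_i\mathcal N_i(\wvec)+\delta s_i\yvec_i .$$
We then set
$$\mathcal F_{\mathbf s}(\wvec):=\begin{cases}\yvec&\mbox{on }\bigcup_iQ_i,\\ \B(\bar\uvec,\yvec)+\frac12\B(\wvec,\wvec)&\mbox{elsewhere.}\end{cases}$$
By \eqref{bil} there is $C_2$ such that
$$\|\mathcal F_{\mathbf s}(\mathbf 0)\|_Z\leq C_2\delta,\qquad\|\mathcal F_{\mathbf s}(\wvec)-\mathcal F_{\mathbf s'}(\wvec)\|_Z\leq C_2\delta|\mathbf s-\mathbf s'|_\infty .$$
By \eqref{bil} and \eqref{loc}, on the ball $\|\wvec\|_Z\leq2C_2\delta$ the maps $\mathcal N_i:Z\to X_i$ and $\mathcal F_{\mathbf s}:Z\to Z$ have Lipschitz constants at most $C(2^{-k_0/2}+\delta)$. For $\delta$ small and $k_0$ large, $\mathcal F_{\mathbf s}$ therefore has a unique fixed point $\wvec^{\mathbf s}$ in this ball, and
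\begin{equation}\label{lips}
\|\wvec^{\mathbf s}-\wvec^{\mathbf s'}\|_Z\leq2C_2\delta|\mathbf s-\mathbf s'|_\infty .
\end{equation}
On $Q_i$ we have $\wvec^{\mathbf s}=\yvec$, whence $(I-\B_i)\wvec^{\mathbf s}=\mathcal N_i(\wvec^{\mathbf s})$, which is \eqref{mild}. Elsewhere \eqref{mild} holds because $\B(\bar\uvec,\yvec)=\B(\bar\uvec,\wvec^{\mathbf s})$.

\medskip\noindent\emph{Step 4: conclusion.}
Since $g^4$ is integrable, $\int_{I_i}\omega_i^4\,dt\leq Cr_i$, and so $\int_0^1\omega^4\,dt\leq C$. Together with \eqref{small}, this shows that $\uvec^{\mathbf s}:=\bar\uvec+\wvec^{\mathbf s}$ is bounded in $L^4(\T\times(t,t+1))$, uniformly in $t$. Thus \eqref{mild} is a Stokes problem with right-hand side in $L^2_{tb}(\R;\Vdiv')$. It follows that $\uvec^{\mathbf s}$ is bounded in $\Gdiv$ and belongs to $L^2_{loc}(\R;\Vdiv)\cap H^1_{loc}(\R;\Vdiv')$. By \eqref{force} it solves the Navier-Stokes equations with force $\hvec$. Its regularity allows us to use it as a test function, which gives the energy equality.

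Estimate \eqref{upl} follows from \eqref{lips}. To prove \eqref{sep}, notice that by scaling $\|\yvec_i\|_{L^2(Q_i)}=c_*r_i^{3/2}$, with $c_*>0$, and $\|\cdot\|_{L^2(Q_i)}\leq Cr_i^{3/2}\|\cdot\|_{X_i}$. Hence, by the definition of $\yvec$ and by \eqref{lips},
$$\|\wvec^{\mathbf s}-\wvec^{\mathbf s'}\|_{L^2(Q_i)}\geq\delta r_i^{3/2}\Big(c_*|s_i-s_i'|-C(2^{-k_0/2}+\delta)|\mathbf s-\mathbf s'|_\infty\Big).$$
We fix $\delta$ so small, and take $k_0$ so large, that $C(2^{-k_0/2}+\delta)\leq c_*/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We take $k_0$ so large that Proposition~\ref{famprop} holds and the right-hand side of \eqref{small} is at most $\beta$. Let $k\geq k_0$. The interval $[0,T]$ contains at least $n:=\lfloor T\rfloor M_k$ slots of length $2^{-k}$. We let $s_i=\pm1$ on $n$ of them, and $s_i=0$ on all the other slots.

By Hoeffding's inequality, a Hamming ball of radius $n/4$ contains at most a fraction $e^{-n/8}$ of $\{-1,1\}^n$. Hence there are at least $e^{n/8}$ sign patterns, any two of which differ in at least $n/4$ places. Estimate \eqref{sep} applies at each of these places, and the sets $Q_i$ are disjoint. For any two of the corresponding solutions we get
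$$\frac1T\int_0^T\|\uvec^{\mathbf s}-\uvec^{\mathbf s'}\|^2\,dt\geq c\,\frac nT\,2^{-3k}\geq\Big(\frac{c_1}{k2^k}\Big)^2 ,$$
with $c_1>0$ independent of $k$ and $T$. Therefore $\HH^T_\eps(\K^0_\hvec)\geq n/8$ as soon as $2\eps<c_1/(k2^k)$. For small $\eps$ we choose the largest such $k$. Then $k\leq C\log(1/\eps)$ and $2^k\geq c/(k\eps)$, so that $n\geq cT/(k^3\eps)$. This proves \eqref{low}.

Finally, let $m$ of the parameters $s_i$ with $I_i\subset[0,1)$ vary in $[-1,1]$, the others being zero. By \eqref{upl} and \eqref{sep} we obtain a bi-Lipschitz image of $[-1,1]^m$ in $\K^0_\hvec$, for the norm $\|\cdot\|_{(1)}$. Since $m$ is arbitrary, the Hausdorff dimension is infinite.
\end{proof}

\section{Further properties of the trajectory attractor}
\label{sec:fur}

Throughout this section $\gamma=1$ if $\alpha=1/2$, and $\gamma=5/3$ otherwise. The statements also hold for the Navier-Stokes equations, with $\K_\hvec^0$ in place of $\K_\hvec$ and $\gamma=1$.

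Let us first pass from the kernel to the whole attractor. If $\hvec$ is $1$-periodic, the complete symbols are its translates, and the uniform trajectory attractor is
$$\mathcal A_\hvec:=\big\{[\uvec,\dvec](s+\cdot)|_{[0,\infty)}:\ [\uvec,\dvec]\in\K_\hvec,\ 0\leq s\leq1\big\}.$$
This includes the case of a time-independent force.

\begin{cor}
Let $\hvec\in L^2_{tb}(\R;\Vdiv')$ be $1$-periodic. Then
$$\HH^T_\eps(\mathcal A_\hvec)\leq C\,T\eps^{-\gamma}\log(1/\eps),\qquad\forall\,T\geq1,\quad\forall\,\eps\in(0,1/2].$$
For the force of Theorem~\ref{main2}, $\mathcal A_\hvec$ satisfies the lower bound \eqref{low}, and the time-one translation on $\mathcal A_\hvec$ has infinite topological entropy in the topology of $L^2_{loc}([0,\infty);\Gdiv\times H^1)$.
\end{cor}

\begin{proof}
On $\K_\hvec$, the functions $\Sigma$ and $N$ are bounded in $L^2_{tb}(\R;L^{3/2})$. Hence $[\uvec_t,\dvec_t]$ is bounded in $L^2_{tb}(\R;H^{-2}\times H^{-1})$. We interpolate with the bound for $[\uvec,\dvec]$ in $L^2_{tb}(\R;H^1\times H^2)$ and find that the translates of a solution by $s,s'\in[0,1]$ are at distance at most $C|s-s'|^{1/3}$ in $\|\cdot\|_{(T)}$. It is thus enough to consider $C\eps^{-3}$ values of $s$ and to apply Theorem~\ref{main} on $(0,T+1)$.

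The lower bound is clear. If $T$ is an integer, two trajectories at distance larger than $2\eps$ in $\|\cdot\|_{(T)}$ are at distance larger than $2\eps$ in $L^2(m,m+1;\Gdiv\times H^1)$ for some integer $0\leq m<T$. By the proof of Theorem~\ref{main2}, the topological entropy is then at least $c\,\eps^{-1}\log^{-3}(1/\eps)$ for every small $\eps$.
\end{proof}

We turn to the sections $\K_\hvec(t):=\{[\uvec(t),\dvec(t)]:[\uvec,\dvec]\in\K_\hvec\}$. For a time-independent force they coincide with the weak global attractor. They are bounded in $\Gdiv\times H^1$, and this alone gives entropy $O(\eps^{-3})$ in $\Vdiv'\times L^2$. The second estimate in \eqref{approx}, with $T=1$ and after a translation in time, gives the following improvement.

\begin{cor}
Let $\hvec\in L^2_{tb}(\R;\Vdiv')$. For every $t\in\R$ and $\eps\in(0,1/2]$, the $\eps$-entropy of $\K_\hvec(t)$ in $\Vdiv'\times L^2(\T)^3$ is at most $C\eps^{-\gamma}\log(1/\eps)$, with $C$ independent of $t$.
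\end{cor}

Finally, we make the constants explicit for the Navier-Stokes equations. After rescaling time and velocity we may assume that $\nu=1$. Let
$$D:=\limsup_{T\to\infty}\ \sup_{\K^0_\hvec}\ \frac1T\int_0^T\|\nabla\uvec\|^2\,dt$$
be the largest mean dissipation rate. Up to absolute factors, the Kolmogorov length, time and velocity are $\ell:=D^{-1/4}$, $\ell^2$ and $\ell^{-1}$.

\begin{cor}\label{landau}
Let $\nu=1$, $\hvec\in L^2_{tb}(\R;\Vdiv')$ and $\ell\leq1$. There is an absolute constant $C$ such that, for $0<\eps\leq\ell^{-1}$,
$$\limsup_{T\to\infty}\ \frac{\ell^2}{T}\,\HH^T_\eps(\K^0_\hvec)\leq\frac{C}{\ell^{3}}\cdot\frac{\ell^{-1}}{\eps}\cdot\log\frac{2+G}{\eps\ell^2}.$$
\end{cor}

\begin{proof}
We apply Proposition~\ref{covprop} to $\K_\hvec^0$, with $p=4$, $R=C(1+G)$ and any fixed $\alpha$. Here $\G_4=1+\|\nabla\uvec\|^2$ and $D\geq1$, so that $\Lambda/T\leq3\ell^{-4}$ for large $T$. We choose the largest $r=2^{-J}\leq1$ such that $Cr\sqrt3\,\ell^{-2}\leq\eps$, where $C$ is the constant in \eqref{approx}. Since $\eps\ell^2\leq1$, we have $r\geq c\,\eps\ell^2$. The conclusion follows from \eqref{card}.
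\end{proof}

\begin{oss}
{\upshape Take $\eps=\ell^{-1}$ in Corollary~\ref{landau}. Then all the Leray-Hopf solutions on the attractor are described, to within the Kolmogorov velocity in mean square, by $O(\ell^{-3}\log((2+G)/\ell))$ bits per Kolmogorov time. This holds whether or not they develop singularities, and only the mean dissipation enters the definition of $\ell$.}
\end{oss}

\end{document}
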